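\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.54cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\let\Im\relax\DeclareMathOperator{\Im}{Im}
\let\Re\relax\DeclareMathOperator{\Re}{Re}

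\title{Eigenvector Entropy and Level Compressibility\\ of Critical Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the relation $D+\chi=1$, conjectured by Bogomolny and Giraud, for the real and complex ultrametric ensembles at the Anderson transition. Here $D$ is the information dimension of the eigenvectors and $\chi$ is the compressibility of the spectrum, averaged over scales. The result holds at every coupling strength. We also show that $D$ and $\chi$ stay away from $0$ and $1$, and that the eigenvectors are neither localized nor ergodic. For unitary matrices with independent uniform phases, such as the Chalker--Coddington model, the relation follows from an exact identity at finite size. The Hermitian results are obtained by following the resolvent, one scale at a time, under Dyson Brownian motion.
\end{abstract}

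\tableofcontents

\section{Introduction}

Let $H$ be an $N\times N$ random Hermitian matrix with eigenvalues $\lambda_i$ and normalized eigenvectors $\psi_i$. Two numbers are commonly used to locate $H$ relative to the Anderson transition. The first is read off from the entropy
\begin{equation}
S(\psi):=-\sum_{y=1}^N|\psi(y)|^2\log|\psi(y)|^2 .
\end{equation}
If $\E S(\psi_i)\approx D\log N$, then $D$ is called the \emph{information dimension}. The second is the \emph{level compressibility} $\chi$. It is defined by $\Var\NN\approx\chi\,\E\NN$, where $\NN$ counts the eigenvalues in a mesoscopic interval.

Localized eigenvectors and Poisson statistics give $(D,\chi)=(0,1)$, while the Gaussian ensembles give $(1,0)$. At the transition both numbers are expected to lie strictly between $0$ and $1$ and to depend on the model \cite{AZKS,EM}. On the basis of numerics and perturbation series, Bogomolny and Giraud \cite{BG} conjectured that for critical random matrix ensembles
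\begin{equation}\label{eq:BG}
D+\chi=1 .
\end{equation}
For a system in $d$ space dimensions this is usually written $D_1/d+\chi=1$. The conjecture says that a statistic of the eigenvectors is determined by the eigenvalues alone, in a regime where neither can in general be computed.

We prove \eqref{eq:BG} for the critical ultrametric ensemble of Fyodorov, Ossipov and Rodriguez \cite{FOR}. This is a Gaussian matrix whose entries have variance of order $|y-y'|^{-2}$ in a hierarchical distance. For both symmetry classes, every coupling strength, and any energy window containing a positive fraction of the spectrum, we show that
\begin{equation}\label{eq:intro}
D_N+\chi_N=1+\OO\big((\log N)^{-1/4}\big),\qquad c\le D_N\le 1-c .
\end{equation}
Here $\chi_N$ is the ratio $\Var\NN/\E\NN$ averaged over the logarithm of the length of the interval. We also prove that the intermediate value of $D_N$ is not produced by a mixture of localized and ergodic states. Almost all of the mass of a typical eigenvector sits on sites where $N^{-1+\gamma}<|\psi(y)|^2<N^{-\gamma}$, with $\gamma>0$ small.

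Many other models of the transition are unitary matrices multiplied by independent random phases. For every such matrix we find the exact identity
\begin{equation}\label{eq:introU}
\E\sum_iS(\psi_i)=\E\sum_{i\ne j}\log|\lambda_i-\lambda_j| ,
\end{equation}
which implies \eqref{eq:BG}. This covers the Chalker--Coddington model of the quantum Hall transition \cite{CC} and the Ruijsenaars--Schneider ensemble \cite{BGS}.

We next describe earlier work and the proofs. Precise statements are in Section~\ref{sec:main}.

\subsection{Critical random matrices}

Linear growth of the number variance at the transition was predicted in \cite{AZKS}. Chalker, Kravtsov and Lerner \cite{CKL} used a Brownian motion of the levels to derive, heuristically, a relation between $\chi$ and the correlation dimension of the eigenvectors. Their relation turned out to hold only close to the metallic limit; see the review \cite{EM}. The relation \eqref{eq:BG} was proposed as its replacement. We are not aware of an earlier proof of \eqref{eq:BG} at a critical point.

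The standard random matrix model of the transition is the power-law band ensemble \cite{MFDQS}, and the ultrametric ensemble is its hierarchical version. It is a sum of block-diagonal Gaussian matrices, where the blocks of size $2^j$ have strength $2^{-(1+a)j/2}$. The transition was located at $a=0$ in \cite{FOR}, where the fractal dimensions were computed perturbatively at strong disorder.

The rigorous theory is due to von Soosten and Warzel. They proved localization and Poisson statistics for $a>0$ \cite{vSW1}, and delocalization and Wigner--Dyson statistics when the decay is sufficiently slow \cite{vSW1,vSW2}. These works do not cover $a=0$. Extended non-ergodic states have been established for the Rosenzweig--Porter model \cite{vSW3,Ben}. There they come from a single distinguished energy scale, below which the matrix is of mean-field type. At $a=0$ all scales contribute equally, and none of them is perturbative. To our knowledge, \eqref{eq:intro} is the first rigorous description of the eigenvectors and of the number variance at this point.

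\subsection{Methods}

Our approach comes from the work of Cipolloni and Landon \cite{CL} on the maximum of the characteristic polynomial of i.i.d.\ matrices. They run Dyson Brownian motion (DBM) and move the spectral parameter along a characteristic. This turns the log-characteristic polynomial into a random walk with one martingale increment per scale, whose correlations are computed from resolvents. For related results on this observable see \cite{BLZ,CL2}. The characteristic method appears earlier in \cite{HL}, and it was applied to individual resolvent entries in \cite{vSW3,vSW2}.

In the ultrametric ensemble the flow is part of the model, as was exploited in \cite{vSW1}. Each level joins two independent matrices and runs DBM for a time comparable to the level spacing. Unlike in \cite{CL}, the fluctuations of the Stieltjes transform remain of order one at the relevant scale, so we need estimates that lose no powers of $\log N$.

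\subsubsection{Characteristics and the dimension}

Let $G$ be the resolvent at $z=E+\ii\eta$, fix a site $x$, and put
\[
Y=\Im G_{xx},\qquad \xi=\eta\,\partial_zG_{xx}/Y .
\]
One always has $|\xi|\le1$. Green's formula expresses $1-D$ as the average of $|\xi|^2$ over all scales, under the measure weighted by $Y$. This is in the spirit of the local entropy averages of \cite{HS}. It therefore suffices to keep $|\xi|$ away from $0$ and $1$ at one scale.

To do so we start the flow at the level where the blocks have size $K/\eta$, for a large constant $K$. Along a characteristic, $G_{xx}$ and $\partial_zG_{xx}$ are martingales up to relative errors $K^{-3/2}$. The characteristic lowers $\eta$ by a fraction of order $K^{-1}$, which keeps $|\xi|$ away from $1$. The quadratic variation keeps it away from $0$.

\subsubsection{The log-characteristic polynomial}

To prove \eqref{eq:BG} we compute the covariance of $Y$ with $\log|\det(H-z)|^2$ in two ways. Averaged over $x$, it involves only the eigenvalues and gives the number variance. For fixed $x$, Cramer's rule and integration over $H_{xx}$ give the entropy plus a remainder. Here we use spectral averaging \cite{Weg,SW,PS} and, in effect, the eigenvector--eigenvalue identity \cite{DPTZ}.

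The remainder is the covariance of the log-characteristic polynomial with a \emph{bounded} holomorphic function $\Phi$. In the unitary case $\Phi$ is constant, which explains \eqref{eq:introU}. In the Hermitian case we use the flow to show that $\Phi$ at scale $\eta$ depends mostly on about $1/\eta$ sites. The remainder at that scale is then controlled by the oscillation of $\Phi$, and a bounded holomorphic function can oscillate appreciably at only a few scales.

\subsection*{Notations and conventions}

We write $[k]=\{1,\dots,k\}$, $\Lambda=\log N$, $z=E+\ii\eta$ and $\partial=\mathrm d/\mathrm dz$. The symbols $\nabla$ and $\Delta$ refer to $(E,\eta)$. The $L^p$ norm of a random variable is $\|\cdot\|_p$, and $\Cov(a,b)=\E[(a-\E a)\overline{(b-\E b)}]$. The Poisson kernel is $\PP_\eta(t)=\eta/(\pi(t^2+\eta^2))$. The constants $c,C$, and those implicit in $\lesssim$, $\asymp$ and $\OO$, may depend on $w,C_0,u$ introduced below and on a moment exponent $p$. Any further dependence is indicated.

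\section{Main result}\label{sec:main}

\begin{definition}\label{def:model}
Fix $\beta\in\{1,2\}$, an integer $w\ge1$ and $C_0\ge1$, and put $N_j=2^jw$. A seed $H_0$ is a $w\times w$ real symmetric ($\beta=1$) or complex Hermitian ($\beta=2$) matrix with independent centered Gaussian entries on and above the diagonal. For $\beta=2$ the off-diagonal entries are circularly symmetric. All variances are at most $C_0$, and those on the diagonal are at least $C_0^{-1}$. For $1\le j\le n$ let
\begin{equation}\label{eq:rec}
H_j=(H_{j-1}\oplus H_{j-1}')+\sqrt{t_j}\,W_j,\qquad C_0^{-1}\le N_jt_j\le C_0 .
\end{equation}
Here $H_{j-1}'$ is an independent copy of $H_{j-1}$, and $W_j$ is an independent GOE ($\beta=1$) or GUE ($\beta=2$) matrix of size $N_j$ with off-diagonal variance $N_j^{-1}$. We call $H=H_n$ a critical ultrametric matrix of size $N=N_n$.
\end{definition}

The model of \cite{vSW1} at $a=0$ is the case $w=1$, $t_j=2^{-j}$, up to normalization. The critical model of \cite{FOR} has an arbitrary positive variance on the diagonal and variance $J^24^{-d}$ off the diagonal, where $2^d$ is the size of the smallest dyadic block containing both indices. It satisfies Definition~\ref{def:model} for every $J>0$: take $w$ to be a large power of $2$, $N_jt_j=\frac34J^2$ for $j<n$, and $N_nt_n=J^2$.

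To localize in energy we fix a \emph{window} $u=f^2$, with $f\in C_c^\infty(\R)$ real. We put $\nu=N^{-1}\E\sum_iu(\lambda_i)$ and assume $\nu>0$. Let $\NN(E,\ell)$ be the number of eigenvalues in $(E-\ell/2,E+\ell/2]$. We define
\begin{equation}
D_N:=\frac{\E\sum_iu(\lambda_i)S(\psi_i)}{\nu N\log N},\qquad
\chi_N(\ell):=\frac{\int u(E)\Var\NN(E,\ell)\dd E}{\nu N\ell},
\end{equation}
and
\begin{equation}\label{eq:chi}
\chi_N:=\frac1{\log N}\int_{1/N}^1\chi_N(\ell)\frac{\dd\ell}\ell .
\end{equation}
The denominator of $\chi_N(\ell)$ is $\int u(E)\,\E\NN(E,\ell)\dd E$ to leading order as $\ell\to0$. Our first result is the Bogomolny--Giraud relation.

\begin{theorem}\label{thm:BG}
For every critical ultrametric matrix and every window,
\[
\nu\,\big|D_N+\chi_N-1\big|\le C(\log N)^{-1/4}.
\]
\end{theorem}

The second result describes the eigenvectors.

\begin{theorem}\label{thm:fractal}
For every critical ultrametric matrix, every window and every $\gamma\in(0,\frac12)$, the following holds for $N$ sufficiently large depending on $\gamma$:
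\[
\frac1N\,\E\sum_iu(\lambda_i)\sum_y|\psi_i(y)|^2\,\mathbf 1\big\{|\psi_i(y)|^2\notin(N^{-1+\gamma},N^{-\gamma})\big\}\le C\gamma^{1/10}.
\]
The constant $C$ does not depend on $\gamma$.
\end{theorem}

Thus, for small $\gamma$, most eigenvectors in the window have most of their mass on at most $N^{1-\gamma}$ sites, and little mass on any set of $o(N^\gamma)$ sites.

\begin{corollary}\label{cor:main}
Suppose that $\nu\ge\nu_0>0$. There is $c>0$, depending also on $\nu_0$, such that $D_N$ and $\chi_N$ belong to $[c,1-c]$ for all large $N$.
\end{corollary}

We now turn to unitary matrices. Let $U_0$ be any deterministic $N\times N$ unitary matrix, $N\ge2$, and let
\begin{equation}\label{eq:U}
U=\mathrm{diag}(e^{\ii\theta_1},\dots,e^{\ii\theta_N})\,U_0 ,
\end{equation}
where the $\theta_y$ are independent and uniform on $[0,2\pi)$. Let $\NN_\ell$ be the number of eigenvalues in a fixed arc of length $\ell$. In this case we put $\chi_N(\ell)=\Var\NN_\ell/\E\NN_\ell$, define $\chi_N$ by \eqref{eq:chi}, and put $D_N=\E\sum_iS(\psi_i)/(N\log N)$.

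\begin{theorem}\label{thm:unitary}
The spectrum of $U$ is almost surely simple, and
\begin{equation}\label{eq:exact}
\frac1N\E\sum_iS(\psi_i)=\frac1N\E\sum_{i\ne j}\log|\lambda_i-\lambda_j|
=\int_0^\pi\Big(1-\frac\ell{2\pi}-\chi_N(\ell)\Big)\frac{\ell\dd\ell}{4\sin^2(\ell/2)} .
\end{equation}
Consequently $|D_N+\chi_N-1|\le C/\log N$ with an absolute constant $C$.
\end{theorem}

\begin{remark}[The average over scales]
Suppose that $\chi_N(\ell)$ is within $\varepsilon$ of a number $\chi$ for $A/N\le\ell\le1/A$, with $A$ fixed. This is what is usually meant by saying that the compressibility equals $\chi$. Then $\chi_N$ is within $\varepsilon+o(1)$ of $\chi$, because $\chi_N(\ell)\lesssim A$ on the rest of the range (see Corollary~\ref{cor:var} and \eqref{eq:minami}; we assume $\nu\gtrsim1$). In a hierarchical model one expects $\chi_N(\ell)$ to oscillate with $\log\ell$, and \eqref{eq:chi} is the natural definition.
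\end{remark}

\begin{remark}[What is not proved]
We do not show that $D_N$ and $\chi_N$ converge separately, only that each converges if the other does. We do not compute the other multifractal exponents. The Hermitian power-law band ensemble and the Anderson model on $\mathbb Z^d$ are not covered.
\end{remark}

\subsection{Preliminaries}

For a Hermitian matrix $H$ of size $M$ we write $G=(H-z)^{-1}$, $m=M^{-1}\Tr G$ and $Y_y=\Im G_{yy}$. Throughout we fix a site $x\in[w]$ and put
\[
Y=Y_x,\qquad p_i=|\psi_i(x)|^2,\qquad \xi=\eta\,\partial G_{xx}/Y,\qquad \Gamma=Ge_xe_x^*G .
\]
The spectral theorem gives, for $k\ge1$,
\begin{equation}\label{eq:ward}
|\partial^kG_{yy}|\le\frac{k!\,Y_y}{\eta^k},\qquad |\xi|\le1,\qquad
\|\Gamma\|_{\HS}=\frac Y\eta,\qquad \|\partial\Gamma\|_{\HS}\le\frac{2Y}{\eta^2}.
\end{equation}
The function $Y$ is positive and harmonic, with $\eta|\nabla Y|=|\xi|Y$.

\medskip\noindent\emph{The flow.}
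The matrix $H_n$ is built from independent ingredients: $2^n$ seeds and, for each $j$, $2^{n-j}$ copies of $W_j$. A \emph{block of level $j$} is one of the $2^{n-j}$ consecutive intervals of $N_j$ sites. From now on $H_j$ denotes the matrix \eqref{eq:rec} on the first such block, and $m_j$ its Stieltjes transform.

We realize $\sqrt{t_j}W_j$ as the value at time $t_j$ of a matrix Brownian motion $B$. The matrices $(H_{j-1}\oplus H_{j-1}')+B(s)$, $0\le s\le t_j$, are called the \emph{matrices of stage $j$}. Let $\kappa=\mathbf 1_{\{\beta=1\}}$ and $M=N_j$. During stage $j$, It\^o's formula gives
\begin{equation}\label{eq:flow}
\mathrm dG=-G\,\mathrm dB\,G+\Big(m\,\partial G+\frac\kappa{2M}\partial^2G\Big)\mathrm ds .
\end{equation}
If $A$ is a matrix, assumed symmetric when $\beta=1$, then the bracket of $\Tr(A\,\mathrm dB)$ with its complex conjugate is
\begin{equation}\label{eq:qv}
\frac2{\beta M}\|A\|_{\HS}^2\dd s .
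\end{equation}
The martingale part of $\mathrm dG_{xx}$ is $-\Tr(\Gamma\,\mathrm dB)$. Taking a direct sum does not change $G_{xx}$, so $G_{xx}$ is continuous from one stage to the next.

\medskip\noindent\emph{Symmetry.}
Exchanging the two halves of a block preserves the joint law of the ingredients. Hence an average over all sites may be replaced, in expectation, by an average over $x\in[w]$. In particular, for a nonnegative function $\Xi$ of the spectrum of any of the above matrices,
\begin{equation}\label{eq:sym}
\E[Y\,\Xi]\le w\,\E[(\Im m)\,\Xi].
\end{equation}

\medskip\noindent\emph{Spectral averaging.}
We split off from each diagonal entry of each seed a centered Gaussian $v_y$ of variance $C_0^{-1}$, independent of everything else. Let $\E_y$ be the expectation over $v_y$ alone. By the Schur complement formula,
\begin{equation}\label{eq:schur}
G_{yy}=\frac1{v_y-\omega_y}=\frac{\det(H^{(y)}-z)}{\det(H-z)} .
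\end{equation}
Here $H^{(y)}$ is the minor without the site $y$, and $\omega_y$ does not depend on $v_y$ and has positive imaginary part. The Stieltjes transform of a Gaussian density is bounded in the upper half-plane. Therefore
\begin{equation}\label{eq:weg}
|\E_yG_{yy}|\le C,\qquad \E_yY_y\le C .
\end{equation}
We write $\Phi_j(z)$ for $\E_xG_{xx}(z)$ computed with the matrix $H_j$, and $\Phi=\Phi_n$. These functions are holomorphic and bounded by $C$.

Let $m^{(y)}=M^{-1}\Tr(H^{(y)}-z)^{-1}$. The logarithmic derivative of \eqref{eq:schur} gives $M(m-m^{(y)})=\partial G_{yy}/G_{yy}$. By \eqref{eq:ward},
\begin{equation}\label{eq:minor}
|G_{yy}|\,|m-m^{(y)}|\le\frac{Y_y}{M\eta},\qquad |m-m^{(y)}|\le\frac1{M\eta}.
\end{equation}

\medskip\noindent\emph{Green's formula.}
Let $\Psi$ be $C^2$ in the upper half-plane and $I(\eta)=\int u(E)\Psi(E+\ii\eta)\dd E$. Then $I''=\int(u\Delta\Psi-u''\Psi)\dd E$, and by Taylor's formula
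\begin{equation}\label{eq:green}
I(\eta)=I(1)-(1-\eta)I'(1)+\int_\eta^1(s-\eta)\int\big(u\Delta\Psi-u''\Psi\big)(E+\ii s)\dd E\dd s .
\end{equation}

\section{Local law down to the level spacing}

In this section we collect the estimates on the flow that are used in the rest of the paper. For $1/N\le\eta\le1$ let $r(\eta)$ be the smallest $r\ge0$ with $N_r\eta\ge1$. Then $N_{r(\eta)}\asymp1/\eta$.

\begin{proposition}\label{prop:ll}
Let $1/N\le\eta\le1$, $|z'-z|\le\eta/2$ and $p\ge2$. Consider either $H_{r(\eta)}$ or a matrix of stage $j>r(\eta)$, and let $M$ be its size. Then
\begin{equation}\label{eq:ll}
\|m(z')-\E m(z')\|_p\lesssim(M\eta)^{-1/2},\qquad |\E m(z')-\E m_n(z)|\lesssim\eta^{1/2}.
\end{equation}
Moreover, for $j>r(\eta)$,
\begin{equation}\label{eq:Phi}
\|\Phi_j(z)-\Phi_{j-1}(z)\|_2+\eta\|\partial\Phi_j(z)-\partial\Phi_{j-1}(z)\|_2\lesssim(N_j\eta)^{-1}.
\end{equation}
\end{proposition}

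The proof is given in Section~\ref{sec:llproof}. It starts from the following a priori bound. The argument is a variant of the proof of Minami's estimate \cite{Min} in \cite{CGK}.

\begin{lemma}\label{lem:apriori}
For a seed or a matrix of any stage, of size $M$, we have $\|m(z)\|_p\lesssim1$ whenever $M\eta\ge\frac12$.
\end{lemma}

\begin{proof}
Let $q(m)=m^{k-1}\overline m^{\,k}$, so that $|m|^{2k}=M^{-1}\sum_yG_{yy}\,q(m)$. In the $y$-th term we replace $q(m)$ by $q(m^{(y)})$. By \eqref{eq:minor}, the total error is at most $C_k(\Im m)(1+|m|)^{2k-2}$. Since $m^{(y)}$ does not depend on $v_y$, \eqref{eq:weg} and \eqref{eq:minor} give
\[
\big|\E[G_{yy}\,q(m^{(y)})]\big|\le C_k\,\E(1+|m|)^{2k-1}.
\]
Thus $\E|m|^{2k}\le C_k\E(1+|m|)^{2k-1}$. The left side is finite, so it is bounded by a constant depending on $k$.
\end{proof}

Our second main observable is the log-characteristic polynomial of $H=H_n$,
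\[
\LL(z):=\log|\det(H-z)|^2,\qquad \partial_E\LL=-2N\Re m,\qquad \partial_\eta\LL=2N\Im m .
\]

\begin{corollary}\label{cor:var}
For $H=H_n$, $E\in\R$ and $\eta,\ell\in[1/N,1]$,
\[
\Var(Nm(z))\lesssim\frac N\eta,\qquad \Var\LL(z)\lesssim N,\qquad
\Var\#\{i:\lambda_i\le E\}\lesssim N,\qquad \|\NN(E,\ell)\|_2\lesssim N\ell .
\]
\end{corollary}

\begin{proof}
The first bound is \eqref{eq:ll}. The entries of $H$ are independent Gaussians of bounded variance, so the Poincar\'e inequality gives $\Var\LL(E+\ii)\lesssim N$. Integrating the first bound over heights between $\eta$ and $1$ gives the second. Resampling one row of the upper triangle is a perturbation of rank at most two, so the third bound follows from the Efron--Stein inequality. The last follows from $\NN(E,\ell)\le2N\ell\Im m(E+\ii\ell)$ and Lemma~\ref{lem:apriori}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:ll}}\label{sec:llproof}

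Write $r=r(\eta)$. All functions are evaluated at $z'$, where Lemma~\ref{lem:apriori} applies to $H_r$ and to all later stages.

\medskip\noindent\emph{Fluctuations.}
Consider stage $j>r$ and take the normalized trace of \eqref{eq:flow}. The drift is $\OO(|m|^2/\eta+|m|/(N_j\eta^2))$. By \eqref{eq:qv}, the quadratic variation has density $\OO(\Im m/(N_j^2\eta^3))$. Let $\delta_j$ be the increment of $m$ over this stage, or over an initial part of it. Since $t_j\lesssim1/N_j$, Lemma~\ref{lem:apriori} and the Burkholder--Davis--Gundy inequality give
\[
\|\delta_j\|_p\lesssim(N_j\eta)^{-1}.
\]
The Stieltjes transform of $H_{j-1}\oplus H_{j-1}'$ is the average of those of the two summands. Iterating, we see that $m$ at stage $j$ is a sum of the following terms: an average of $2^{j-r}$ independent copies of $m_r$ and, for each $r<i\le j$, an average of $2^{j-i}$ independent copies of $\delta_i$. We center each average and apply the Marcinkiewicz--Zygmund inequality to obtain
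\[
\|m-\E m\|_p\lesssim\Big(\frac{N_r}{N_j}\Big)^{1/2}+\sum_{i=r+1}^j\Big(\frac{N_i}{N_j}\Big)^{1/2}\frac1{N_i\eta}\lesssim(N_j\eta)^{-1/2}.
\]
For $H_r$ itself the bound is Lemma~\ref{lem:apriori}.

\medskip\noindent\emph{The mean.}
Let $F$ be one of $m$, $m^2$ and $\partial m$. Then $\partial F=-\sum_y\partial F/\partial v_y$. Gaussian integration by parts gives
\begin{equation}\label{eq:ibp}
|\partial\,\E F|=C_0\Big|\E\Big[F\sum_yv_y\Big]\Big|\lesssim M^{1/2}\|F\|_2 .
\end{equation}
By \eqref{eq:flow} and \eqref{eq:ibp}, during stage $j>r$ we have
\[
\Big|\frac{\mathrm d}{\mathrm ds}\E m\Big|=\Big|\frac12\partial\,\E[m^2]+\frac\kappa{2N_j}\partial\,\E[\partial m]\Big|\lesssim N_j^{1/2}.
\]
Hence $\E m$ changes by $\OO(N_j^{-1/2})$ during this stage. Summing over $j>r$ gives $\E m(z')=\E m_r(z')+\OO(\eta^{1/2})$. Next, \eqref{eq:ibp} gives $|\partial\,\E m_r|\lesssim\eta^{-1/2}$, so $\E m_r(z')=\E m_r(z)+\OO(\eta^{1/2})$. These estimates apply in particular to $m_n(z)$. This proves \eqref{eq:ll}.

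\medskip\noindent\emph{The function $\Phi$.}
The variable $v_x$ is independent of $B$, so we may apply $\E_x$ to the $(x,x)$ entry of \eqref{eq:flow}. By \eqref{eq:ward} and \eqref{eq:weg} we have $\|\E_x\Gamma\|_{\HS}\lesssim1/\eta$. Using also \eqref{eq:minor}, the drift is $\OO((1+|m^{(x)}|)/\eta)$. Therefore
\[
\|\Phi_j(z')-\Phi_{j-1}(z')\|_2\lesssim\Big(\frac{t_j}{N_j\eta^2}\Big)^{1/2}+\frac{t_j}\eta\lesssim(N_j\eta)^{-1}.
\]
Cauchy's formula on the circle $|z'-z|=\eta/2$ gives the bound on the derivative. \qed

\section{The entropy as an integral over scales}

In this section $H=H_n$. We express the size of the eigenvector entries through the values of $\xi$ at all heights. Small and large entries are treated together, by setting
\begin{align*}
X^+&=\log Y, & \sigma^+&=|\xi|^2, & X_i^+&=\log(Np_i),\\
X^-&=-\log(\eta Y), & \sigma^-&=1-|\xi|^2, & X_i^-&=-\log p_i .
\end{align*}
Fix one of the two signs and drop it from the notation. Let $F\in C^2(\R)$ satisfy
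\begin{equation}\label{eq:F}
|F(0)|+\sup|F'|+\Lambda\sup|F''|\le A,
\end{equation}
and put $I_F(\eta)=\int u(E)\,\E[YF(X)](E+\ii\eta)\dd E$.

\begin{lemma}\label{lem:scales}
For $1/N\le\eta\le1$,
\[
I_F(\eta)=\int_\eta^1\frac{\mathrm ds}s\int u(E)\,\E[Y\sigma F'(X)](E+\ii s)\dd E+\OO(A).
\]
\end{lemma}

\begin{proof}
We apply \eqref{eq:green} to $\Psi=\E[YF(X)]$. At height $s$ we have $Y\le1/s$ and $\E Y\lesssim1$, so $|\Psi|\lesssim A(1+\log(1/s))$. Also $|\partial_\eta\Psi|\lesssim A$ at height $1$. The boundary terms and the term with $u''$ are therefore $\OO(A)$.

Since $Y$ is harmonic and $|\nabla X|\le2/s$, a direct computation at height $s$ gives
\[
s^2\Delta\big(YF(X)\big)=Y\sigma F'(X)-2s\,\mathbf 1_-F'(X)\,\partial_sY+\OO(AY/\Lambda),
\]
where $\mathbf 1_-$ equals $1$ for the minus sign and $0$ for the plus sign. The last term contributes $\OO(A)$ to \eqref{eq:green}.

In the middle term we write $F'(X)\partial_sY=\partial_s(YF'(X))+\OO(AY/(s\Lambda))$. Its contribution is then
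\[
-2\int_\eta^1(1-\eta/s)\,\partial_sI_{F'}(s)\dd s+\OO(A).
\]
This is $\OO(A)$ by integration by parts, since $|I_{F'}|\lesssim A$. In the first term, replacing the factor $s-\eta$ by $s$ costs $\OO(A\eta\int_\eta^1s^{-2}\dd s)=\OO(A)$.
\end{proof}

\begin{lemma}\label{lem:micro}
We have $I_F(1/N)=\pi\,\E\sum_iu(\lambda_i)\,p_i\,F(X_i)+\OO(A)$.
\end{lemma}

\begin{proof}
Let $\eta=1/N$. Then $Y=\pi\sum_ip_i\PP_\eta(E-\lambda_i)$, and for either sign $|X-X_i|=|\log(Y/(Np_i))|$. In the $i$-th term of this sum we replace $F(X)$ by $F(X_i)$.

We have $Y\ge Np_i/(1+N^2(E-\lambda_i)^2)$. Hence the negative part of $\log(Y/(Np_i))$ has a bounded integral against $\PP_\eta(E-\lambda_i)$. The positive part is at most $Y/(Np_i)$. By \eqref{eq:sym} and Lemma~\ref{lem:apriori}, its contribution is at most
\[
A\int u\,\E[(\Im m)Y]\dd E\lesssim A .
\]
Thus $I_F(\eta)=\pi\E\sum_i(u*\PP_\eta)(\lambda_i)p_iF(X_i)+\OO(A)$. To conclude we use $\sup|u*\PP_\eta-u|\lesssim\eta$ and $\sum_ip_i|X_i|\le2\Lambda$.
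\end{proof}

\section{Evolution along characteristics; the eigenvectors}

In this section we prove Theorem~\ref{thm:fractal}. The main step is to show that, at a given scale, $|\xi|^2$ cannot be concentrated near $0$ or near $1$. We allow a slowly varying weight, which is what rules out mixtures.

\begin{proposition}\label{prop:one}
There are $c,C,K_0>0$ such that the following holds for $K\ge K_0$ and $2K/N\le\eta\le1/K$. Let $\vartheta:\R\to[0,1]$ be $C^2$ with $|\vartheta'|+|\vartheta''|\le K^{-2}$. For $H=H_n$ put
\[
P=\E[Y\vartheta(\log Y)](z),\qquad Q=\E[Y|\xi|^2\vartheta(\log Y)](z).
\]
Then
\[
\min\{Q,\,P-Q\}\ge K^{-2}\big(cP^2-CK^{-1/2}\big).
\]
\end{proposition}

We first compute the evolution of $Y$ and of $V:=|\partial G_{xx}|^2/Y=Y|\xi|^2/\eta^2$.

\begin{lemma}\label{lem:ito}
Let $m_*\in\mathbb C$. During a stage with matrices of size $M$, evaluate all quantities at a point $z_s$ of the upper half-plane with $\dot z_s=-m_*$. Put $\eta_s=\Im z_s$ and
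\[
Z=|m-m_*|+\eta_s|\partial m|+(M\eta_s)^{-1}.
\]
Then the drift of $Y$ is $\OO(YZ/\eta_s)$, and the drift of $V$ is $R+\OO(|\xi|YZ/\eta_s^3)$, where $R\ge0$ and
\begin{equation}\label{eq:R}
\frac{Y(1-8|\xi|^2)}{\beta M\eta_s^4}\le R\le\frac{18\,Y}{\beta M\eta_s^4}.
\end{equation}
The quadratic variations of $Y$ and $V$ have densities $\OO(Y^2/(M\eta_s^2))$ and $\OO(Y^2/(M\eta_s^6))$.
\end{lemma}

\begin{proof}
We write $\eta$ for $\eta_s$. By \eqref{eq:flow}, the drifts of $G_{xx}$ and $\partial G_{xx}$ are
\[
(m-m_*)\partial G_{xx}+\frac\kappa{2M}\partial^2G_{xx},\qquad
(m-m_*)\partial^2G_{xx}+\partial m\,\partial G_{xx}+\frac\kappa{2M}\partial^3G_{xx}.
\]
By \eqref{eq:ward} they are $\OO(YZ/\eta)$ and $\OO(YZ/\eta^2)$. They contribute $\OO(|\xi|YZ/\eta^3)$ to the drift of $V$.

The martingale parts of $Y$ and $\partial G_{xx}$ are $-\Tr(\Im\Gamma\,\mathrm dB)$ and $-\Tr(\partial\Gamma\,\mathrm dB)$, where $\Im\Gamma=(\Gamma-\Gamma^*)/(2\ii)$. Both matrices are symmetric when $\beta=1$. The bounds on the quadratic variations follow from \eqref{eq:qv} and \eqref{eq:ward}.

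The second order term in the Taylor expansion of $(a,y)\mapsto|a|^2/y$ is $|\delta a-(a/y)\delta y|^2/y$. So the It\^o correction to $V$ is
\[
R=\frac2{\beta MY}\Big\|\partial\Gamma-\frac\xi\eta\Im\Gamma\Big\|_{\HS}^2 .
\]
The upper bound in \eqref{eq:R} follows from \eqref{eq:ward}.

For the lower bound put $a_i=(\lambda_i-z)^{-1}$ and $q_i=p_i|a_i|^2\eta/Y$. The $q_i$ are nonnegative and sum to one. Since $\xi=\sum_iq_ia_i^2/|a_i|^2$ and $\Im a_i=\eta|a_i|^2$, we have $1-\Re\xi=2\eta\sum_iq_i\Im a_i$. Writing $\partial\Gamma$ in the eigenbasis and using Jensen's inequality,
\[
\|\partial\Gamma\|_{\HS}^2=\frac{Y^2}{\eta^2}\sum_{i,j}q_iq_j|a_i+a_j|^2\ge\frac{Y^2}{\eta^2}\Big(2\sum_iq_i\Im a_i\Big)^2=\frac{Y^2}{\eta^4}(1-\Re\xi)^2 .
\]
Hence the norm in $R$ is at least $(1-2|\xi|)_+Y/\eta^2$. Finally, $(1-2t)_+^2\ge\frac12-4t^2$ for $t\ge0$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:one}}

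Choose $r<n$ with $K/2<N_r\eta\le K$. We concatenate the stages $r+1,\dots,n$ into one time interval $[0,T]$, and let $M(s)$ be the size of the matrix at time $s$. By Definition~\ref{def:model},
\begin{equation}\label{eq:T}
T\asymp\frac\eta K,\qquad \int_0^T\frac{\mathrm ds}{M(s)\eta^2}\asymp\frac1{K^2}.
\end{equation}
Let $m_*=\E m_n(z)$, and consider the characteristic $z_s=z+(T-s)m_*$, which ends at $z$. Since $|m_*|\lesssim1$, we have $|z_s-z|\le\eta/4$ and $\eta_s\ge\eta$ when $K_0$ is large.

Proposition~\ref{prop:ll} and Cauchy's formula give $\|Z\|_4\lesssim K^{-1/2}+\eta^{1/2}\lesssim K^{-1/2}$. By \eqref{eq:sym} and Lemma~\ref{lem:apriori},
\begin{equation}\label{eq:Z}
\E[YZ^2]\lesssim K^{-1},\qquad \E[YZ]\lesssim K^{-1/2}.
\end{equation}

Put $\Theta=\vartheta(\log Y)$, and define along the characteristic
\[
P(s)=\E[\Theta Y],\qquad J(s)=\eta^2\,\E[\Theta V].
\]
Then $P(T)=P$, $J(T)=Q$ and $J(s)\asymp\E[\Theta Y|\xi|^2]\lesssim1$.

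By Lemma~\ref{lem:ito} and $Z\ge(M\eta_s)^{-1}$, the process $\Theta$ has drift $\OO(K^{-2}Z/\eta)$. Its covariations with $Y$ and with $\eta^2V$ have densities $\OO(K^{-2}YZ/\eta)$. All quadratic variations are bounded for fixed $N$ and $z$, so the martingale terms have mean zero. By \eqref{eq:Z} and the Cauchy--Schwarz inequality, $\E[\Theta|\xi|YZ]\lesssim(J/K)^{1/2}$. We obtain
\begin{equation}\label{eq:ode}
|P'(s)|\lesssim\frac{K^{-1/2}}\eta,\qquad
J'(s)=\eta^2\,\E[\Theta R]+\OO\Big(\frac{K^{-1/2}J(s)^{1/2}+K^{-2}}\eta\Big).
\end{equation}
In particular $P(s)=P+\OO(K^{-3/2})$ for all $s$.

\medskip\noindent\emph{Lower bound on $P-Q$.}
By \eqref{eq:R}, \eqref{eq:T} and \eqref{eq:ode} we have $Q\le J(0)+CK^{-3/2}$. At time $0$ we use only $|\xi|\le1$. Since $\eta_0=\eta+T\Im m_*$, this gives
\[
J(0)\le\Big(\frac\eta{\eta_0}\Big)^2P(0)\le\Big(1-\frac{c\Im m_*}K\Big)P(0).
\]
By \eqref{eq:sym}, $\Im m_*\ge P/w$. Therefore $P-Q\ge cK^{-1}P^2-CK^{-3/2}$. Since $P-Q\ge0$, this implies the stated bound for $P-Q$.

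\medskip\noindent\emph{Lower bound on $Q$.}
Let $J_*=\sup_sJ(s)$. The time integral of the error term in $J'$ is at most
\[
CK^{-3/2}J_*^{1/2}+CK^{-3}\le\tfrac12J_*+C'K^{-3}.
\]
Since $R\ge0$, integrating \eqref{eq:ode} from an arbitrary time to $T$ gives $J_*\le Q+\frac12J_*+C'K^{-3}$. Thus $J_*\lesssim Q+K^{-3}$.

Now \eqref{eq:R} gives $\eta^2\E[\Theta R]\ge(cP(s)-CJ(s))/(M(s)\eta^2)$. Integrating \eqref{eq:ode} over $[0,T]$ and using \eqref{eq:T},
\[
Q\ge cK^{-2}P-CJ_*-CK^{-3}.
\]
The bound on $J_*$ then yields $Q\ge cK^{-2}P-CK^{-3}$ with new constants. As $P\lesssim1$, the proposition follows. \qed

\subsection{Proof of Theorem~\ref{thm:fractal}}

Fix a sign $\pm$. By symmetry it is enough to prove, for each $x\in[w]$ and all small $\gamma$, that
\begin{equation}\label{eq:goal}
\delta:=\E\sum_iu(\lambda_i)\,p_i\,\mathbf 1\{X_i\le\gamma\Lambda\}\le C\gamma^{1/10}+o(1).
\end{equation}
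Indeed, $X_i^+\le\gamma\Lambda$ means $p_i\le N^{-1+\gamma}$, and $X_i^-\le\gamma\Lambda$ means $p_i\ge N^{-\gamma}$. In this proof $o(1)$ refers to $N\to\infty$ with $\gamma$ fixed.

Let $\theta$ be smooth and nonincreasing, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Put $\theta_\gamma(a)=\theta(a/(\gamma\Lambda))$ and
\[
\mathsf P(s)=\int u\,\E[Y\theta_\gamma(X)](E+\ii s)\dd E,\qquad
\mathsf Q(s)=\int u\,\E[Y\sigma\theta_\gamma(X)](E+\ii s)\dd E .
\]

First take $F(a)=\int_0^a\theta_\gamma$. This function satisfies \eqref{eq:F} with $A=\OO_\gamma(1)$, and $F\le2\gamma\Lambda$. Lemma~\ref{lem:scales} gives
\[
\int_{1/N}^1\mathsf Q(s)\frac{\mathrm ds}s\le C\gamma\Lambda+\OO_\gamma(1).
\]
Hence there is $s\in[N^{-2/3},N^{-1/3}]$ with $\mathsf Q(s)\le C\gamma+o(1)$. We fix this $s$.

At height $s$, $\theta_\gamma(X)$ is a function of $\log Y$ whose first two derivatives are $o(1)$. We apply Proposition~\ref{prop:one} with $K=\gamma^{-2/5}$, using the bound on $Q$ for the plus sign and the bound on $P-Q$ for the minus sign. Integrating against $u$ and using the Cauchy--Schwarz inequality,
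\begin{equation}\label{eq:Psmall}
\mathsf P(s)^2\lesssim K^2\mathsf Q(s)+K^{-1/2}\lesssim\gamma^{1/5}+o(1).
\end{equation}

Next take $F=\Lambda(1-\theta_\gamma)$. It is nondecreasing and again satisfies \eqref{eq:F} with $A=\OO_\gamma(1)$. Lemma~\ref{lem:scales} gives $I_F(1/N)\ge I_F(s)-\OO_\gamma(1)$. We evaluate the left side by Lemma~\ref{lem:micro}. On the right side we use
\[
\int u\,\E Y(E+\ii s)\dd E=\pi\,\E\sum_iu(\lambda_i)p_i+\OO(s).
\]
After dividing by $\Lambda$ we find
\[
\pi\delta\le\pi\,\E\sum_iu(\lambda_i)p_i\,\theta_\gamma(X_i)\le\mathsf P(s)+o(1).
\]
Together with \eqref{eq:Psmall}, this proves \eqref{eq:goal}. \qed

\section{Covariance with the log-characteristic polynomial}

In this section we prove Theorem~\ref{thm:BG}. Again $H=H_n$. The link between eigenvalues and eigenvectors is the following.

\begin{proposition}\label{prop:cov}
At height $\eta=1/N$,
\[
\int u\Cov(\LL,Y)\dd E=-2\int u\,\E[Y\log Y]\dd E+\OO(\Lambda^{3/4}).
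\]
\end{proposition}

It is an immediate consequence of Lemmas~\ref{lem:cavity} and~\ref{lem:rem} below.

\begin{lemma}\label{lem:cavity}
For $0<\eta\le1$,
\[
\int u\Cov(\LL,Y)\dd E=-2\int u\,\E[Y\log Y]\dd E+\int u\Cov(\LL,\Im\Phi)\dd E+\OO(1).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:schur}, $\LL+2\log|G_{xx}|$ does not depend on $v_x$. It is therefore orthogonal to $Y-\Im\Phi=Y-\E_xY$. Since the latter has mean zero,
\[
\Cov(\LL,Y)-\Cov(\LL,\Im\Phi)=-2\E[Y\log Y]+2\E\Big[Y\log\frac Y{|G_{xx}|}\Big]+2\E\big[\Im\Phi\,\log|G_{xx}|\big].
\]
For the second term on the right, use the variable $\tau=(v_x-\Re\omega_x)/\Im\omega_x$. The density of $v_x$ is bounded, so
\[
\E_x\Big[Y\Big|\log\frac Y{|G_{xx}|}\Big|\Big]\lesssim\int\frac{\log(1+\tau^2)}{1+\tau^2}\dd\tau\lesssim1 .
\]

Since $\Phi$ is bounded, it remains to show that $\int u\,\E\big|\log|G_{xx}|\big|\dd E\lesssim1$. If $g$ is a holomorphic self-map of the upper half-plane, then $\Re(g/\ii)^{1/2}$ is harmonic and lies between $|g|^{1/2}/\sqrt2$ and $|g|^{1/2}$. The Poisson representation of positive harmonic functions gives
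\[
\int\frac{|g(E+\ii\eta)|^{1/2}}{1+E^2}\dd E\lesssim|g(\ii+\ii\eta)|^{1/2}.
\]
We apply this to $G_{xx}$ and to $-1/G_{xx}$, and use $|\log t|\le2(t^{1/2}+t^{-1/2})$. At the point $\ii+\ii\eta$ we have $|G_{xx}|\le1$. The Schur complement formula gives $|G_{xx}|^{-1}\le2+|H_{xx}|+\sum_y|H_{xy}|^2$ there, and the right side has bounded expectation.
\end{proof}

The fluctuations of $\LL$ are extensive in $N$. The next lemma shows that only a small part of them is correlated with a local quantity. Let $\FF_j$ be the $\sigma$-field generated by the ingredients of $H_j$.

\begin{lemma}\label{lem:bessel}
Let $\Xi$ be a square integrable function of the spectrum of $H_n$, and let $\zeta$ be square integrable and $\FF_j$-measurable. Then
\[
|\Cov(\Xi,\zeta)|\le\Big(\frac{N_j}N\Var\Xi\Big)^{1/2}\|\zeta\|_2 .
\]
\end{lemma}

\begin{proof}
The $N/N_j$ blocks of level $j$ generate independent $\sigma$-fields. The conditional expectations of $\Xi-\E\Xi$ with respect to them are thus projections onto mutually orthogonal subspaces. By symmetry they have the same norm. Bessel's inequality gives $\Var\E[\Xi|\FF_j]\le(N_j/N)\Var\Xi$, and the claim follows from the Cauchy--Schwarz inequality.
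\end{proof}

\begin{lemma}\label{lem:rem}
At height $\eta=1/N$ we have $\int u\Cov(\LL,\Im\Phi)\dd E=\OO(\Lambda^{3/4})$.
\end{lemma}

\begin{proof}
We apply \eqref{eq:green} to $\Psi=\Cov(\LL,\Im\Phi)$. Both $\LL$ and $\Im\Phi$ are harmonic, so
\[
\Delta\Psi=4\Im\Cov(Nm,\partial\Phi).
\]
Fix $z=E+\ii s$ with $1/N\le s\le1$. For $r(s)\le j\le n$ we use the decomposition
\begin{equation}\label{eq:tele}
\Phi=\Phi_j+\sum_{i=j+1}^n(\Phi_i-\Phi_{i-1}),
\end{equation}
and apply Lemma~\ref{lem:bessel} to each term, together with Corollary~\ref{cor:var} and \eqref{eq:Phi}.

With $j=r(s)$ and $\Xi=\LL$ this gives
\[
|\Psi(z)|\lesssim N_j^{1/2}+\sum_{i>j}\frac{N_i^{1/2}}{N_is}\lesssim s^{-1/2}.
\]
In the same way $|\partial_\eta\Psi|\lesssim1$ at height $1$. So the boundary terms and the term with $u''$ in \eqref{eq:green} are $\OO(1)$.

For the main term put $\varepsilon(z)=s\|\partial\Phi(z)\|_2$ and $K_j=N_js$. By Cauchy's estimate, $\varepsilon\lesssim1$. By \eqref{eq:Phi}, $s\|\partial\Phi_j\|_2\le\varepsilon+CK_j^{-1}\mathbf 1_{\{j<n\}}$. Using the derivative of \eqref{eq:tele} with $\Xi=Nm$, we get
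\[
s^2|\Cov(Nm,\partial\Phi)|\lesssim K_j^{1/2}\,s\|\partial\Phi_j\|_2+\sum_{i=j+1}^nK_i^{-1/2}\lesssim K_j^{1/2}\varepsilon+K_j^{-1/2}\mathbf 1_{\{j<n\}}.
\]
Let $j\ge r(s)$ be the first level with $K_j\ge1/\varepsilon$, and take $j=n$ if there is none. In both cases the right side is $\OO(\varepsilon^{1/2})$. Therefore
\begin{equation}\label{eq:eps}
\Big|\int u\,\Psi(E+\ii/N)\dd E\Big|\lesssim1+\int_{1/N}^1\frac{\mathrm ds}s\int u\,\varepsilon^{1/2}\dd E .
\end{equation}

Finally, apply \eqref{eq:green} to the bounded function $\E|\Phi|^2$, whose Laplacian is $4\varepsilon^2/s^2$, and let $\eta\to0$. This gives the Littlewood--Paley bound
\[
\int_0^1\frac{\mathrm ds}s\int u\,\varepsilon^2\dd E\lesssim1 .
\]
By H\"older's inequality, the right side of \eqref{eq:eps} is $\OO(\Lambda^{3/4})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:BG} and Corollary~\ref{cor:main}}

We average Proposition~\ref{prop:cov} over $x\in[w]$ and identify the two sides. Lemma~\ref{lem:micro}, with the plus sign and $F(a)=a$, shows that at height $1/N$
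\begin{equation}\label{eq:side1}
\begin{split}
\frac1w\sum_{x\in[w]}\int u\,\E[Y_x\log Y_x]\dd E
&=\frac\pi N\,\E\sum_iu(\lambda_i)\big(\Lambda-S(\psi_i)\big)+\OO(1)\\
&=\pi\nu\Lambda(1-D_N)+\OO(1).
\end{split}
\end{equation}

The average of $\Cov(\LL,Y_x)$ is $\Cov(\LL,\Im m)=(4N)^{-1}\partial_\eta\Var\LL$. Put $I(\eta)=\int u\Var\LL\dd E$. Since $\Delta\Var\LL=8N^2\Var m$, Corollary~\ref{cor:var} gives
\[
I''=8N^2\int u\Var m\dd E+\OO(N),\qquad I'(1)=\OO(N).
\]
Integrating from $1/N$ to $1$,
\begin{equation}\label{eq:side2}
\int u\Cov(\LL,\Im m)(E+\ii/N)\dd E=-2N\int_{1/N}^1\int u\Var m(E+\ii s)\dd E\dd s+\OO(1).
\end{equation}
The double integral is a smoothed number variance. In Appendix~\ref{app} we check that
\begin{equation}\label{eq:sharp}
N\int_{1/N}^1\int u\Var m(E+\ii s)\dd E\dd s=\pi\nu\Lambda\chi_N+\OO(\Lambda^{1/2}).
\end{equation}
Proposition~\ref{prop:cov} and \eqref{eq:side1}--\eqref{eq:sharp} give $\nu\Lambda\chi_N=\nu\Lambda(1-D_N)+\OO(\Lambda^{3/4})$. This proves Theorem~\ref{thm:BG}.

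For the corollary, choose a pair $(i,y)$ under the annealed probability law with weight $u(\lambda_i)|\psi_i(y)|^2/(\nu N)$. Let $\alpha=-\log|\psi_i(y)|^2/\Lambda\ge0$. Its mean is $D_N$. By Theorem~\ref{thm:fractal}, there is $\gamma>0$ such that $\alpha\in(\gamma,1-\gamma)$ with probability at least $\frac12$. The mean of $(\alpha-1)_+$ is at most $1/\Lambda$, because $t\log(1/(Nt))\le1/N$ for $t>0$. Hence
\[
\gamma/2\le D_N\le1-\gamma/2+1/\Lambda .
\]
The bounds on $\chi_N$ now follow from Theorem~\ref{thm:BG}. \qed

\section{Unitary matrices with random phases}

In this section we prove Theorem~\ref{thm:unitary}. Let $\mu_y=\sum_i|\psi_i(y)|^2\delta_{\lambda_i}$ be the spectral measure of $U$ at $y$, and let $\E_y$ now denote the expectation over $\theta_y$. The minor $U^{(y)}$ is a contraction and does not depend on $\theta_y$.

\medskip\noindent\emph{Spectral averaging.}
For $|z|<1$, Cramer's rule and the Schur complement formula give
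\begin{equation}\label{eq:clark}
\int\frac{\mu_y(\mathrm d\lambda)}{1-z\lambda}=\frac{\det(1-zU^{(y)})}{\det(1-zU)}=\frac1{1-e^{\ii\theta_y}b(z)},
\end{equation}
where $b$ is holomorphic, does not depend on $\theta_y$, and vanishes at $0$. The left side is finite for all $\theta_y$, so $|b|\ne1$ in the disc, and hence $|b|<1$. The right side therefore has mean $1$ under $\E_y$. This means that $\E_y\mu_y$ is the uniform probability measure on the circle, which is Aleksandrov's disintegration formula \cite{PS}.

Let $\mathcal A$ be an arc of length $\ell$, so that $\NN_\ell=\sum_y\mu_y(\mathcal A)$ and $\E\NN_\ell=N\ell/(2\pi)$. We follow \cite{CGK}. Let $\NN_\ell^y$ be the number of eigenvalues in $\mathcal A$ after $\theta_y$ has been resampled. This is a perturbation of rank one, so interlacing gives $\NN_\ell-1\le\NN_\ell^y$. Since $\NN_\ell^y$ does not depend on $\theta_y$,
\[
\E[\NN_\ell(\NN_\ell-1)]\le\sum_y\E[\mu_y(\mathcal A)\NN_\ell^y]=(\E\NN_\ell)^2 .
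\]
It follows that the spectrum is almost surely simple, and that
\begin{equation}\label{eq:minami}
\Big(1-\frac{N\ell}{2\pi}\Big)_+\le\chi_N(\ell)\le1 .
\end{equation}

\medskip\noindent\emph{The first identity.}
Comparing the poles at $z=\overline\lambda_i$ in \eqref{eq:clark} gives
\[
|\psi_i(y)|^2\prod_{j\ne i}|\lambda_i-\lambda_j|=|\det(1-\overline\lambda_iU^{(y)})| .
\]
We take logarithms, multiply by $|\psi_i(y)|^2$, and sum over $i$ and $y$:
\[
\sum_iS(\psi_i)=\sum_{i\ne j}\log|\lambda_i-\lambda_j|-\sum_y\int\log|\det(1-\overline\lambda U^{(y)})|\,\mu_y(\mathrm d\lambda).
\]
The last integrand is bounded above and does not depend on $\theta_y$. Under $\E_y$ the measure $\mu_y$ becomes uniform. The integral then vanishes by Jensen's formula, because $\det(1-zU^{(y)})$ has no zeros in the open disc and equals $1$ at the origin. This proves the first identity in \eqref{eq:exact}.

\medskip\noindent\emph{The second identity.}
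If two points of the circle are at arc distance $d\in(0,\pi]$, then
\[
\log2-\log|\lambda-\lambda'|=-\log\sin\frac d2=\int_0^\pi\frac{(\ell-d)_+}{4\sin^2(\ell/2)}\dd\ell .
\]
Indeed, the last two expressions have the same second derivative in $d$, and both vanish together with their first derivatives at $d=\pi$. A uniformly rotated arc of length $\ell\le\pi$ contains both points with probability $(\ell-d)_+/(2\pi)$. The law of the spectrum is rotation invariant, so
\[
\E\sum_{i\ne j}\big(\log2-\log|\lambda_i-\lambda_j|\big)=2\pi\int_0^\pi\frac{\E[\NN_\ell(\NN_\ell-1)]}{4\sin^2(\ell/2)}\dd\ell .
\]
We subtract this from the same formula for $N$ independent uniform points, for which $\E\log|\lambda_i-\lambda_j|=0$. The difference of the numerators is
\[
N(N-1)\Big(\frac\ell{2\pi}\Big)^2-\E[\NN_\ell(\NN_\ell-1)]=\frac{N\ell}{2\pi}\Big(1-\frac\ell{2\pi}-\chi_N(\ell)\Big).
\]
This proves the second identity in \eqref{eq:exact}.

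By \eqref{eq:minami}, the ranges $\ell<1/N$ and $\ell>1$ contribute $\OO(1)$ to \eqref{eq:exact}. On $[1/N,1]$ the integrand is $(1-\chi_N(\ell))/\ell+\OO(1)$. Hence $D_N\log N=(1-\chi_N)\log N+\OO(1)$, with absolute constants. \qed

\appendix

\section{Sharp and smooth number variances}\label{app}

Here we prove \eqref{eq:sharp}. Let $h(y)=\#\{i:\lambda_i\le y\}-\E\#\{i:\lambda_i\le y\}$. By Corollary~\ref{cor:var}, $\sup_y\|h(y)\|_2\lesssim N^{1/2}$. For a bounded function $k$ define
\[
T_sk(E)=\int\frac{k(y)\dd y}{(y-E-\ii s)^2},\qquad \delta_\ell k(E)=k(E+\ell/2)-k(E-\ell/2).
\]
Then $T_sh=N(m-\E m)(E+\ii s)$ and $\delta_\ell h=\NN(E,\ell)-\E\NN(E,\ell)$. Recall that $u=f^2$. After division by $\pi$, \eqref{eq:sharp} states that the quantities
\[
\mathsf A=\frac1{\pi N}\int_{1/N}^1\int\E|f\,T_sh|^2\dd E\dd s,\qquad
\mathsf B=\frac1N\int_{1/N}^1\int\E|f\,\delta_\ell h|^2\dd E\,\frac{\mathrm d\ell}{\ell^2}
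\]
differ by $\OO(\Lambda^{1/2})$. By Corollary~\ref{cor:var}, $\mathsf A\lesssim\Lambda$.

Put $k=fh$. Let $\mathsf A'$ and $\mathsf B'$ be the same quantities with $T_sk$ and $\delta_\ell k$ in place of $f\,T_sh$ and $f\,\delta_\ell h$. For $s,\ell\le1$, Minkowski's inequality gives
\begin{align*}
\|(T_sk-f\,T_sh)(E)\|_2&\lesssim N^{1/2}\int\frac{|f(y)-f(E)|}{(y-E)^2+s^2}\dd y\lesssim\frac{N^{1/2}\log(2/s)}{1+E^2},\\
\|(\delta_\ell k-f\,\delta_\ell h)(E)\|_2&\lesssim N^{1/2}\,\ell\,\mathbf 1_{\{|E|\le C\}} .
\end{align*}
By the triangle inequality,
\begin{equation}\label{eq:comm}
|\sqrt{\mathsf A}-\sqrt{\mathsf A'}|+|\sqrt{\mathsf B}-\sqrt{\mathsf B'}|\lesssim1 .
\end{equation}

The operator $T_s$ is the Fourier multiplier $-2\pi\tau e^{-s\tau}\mathbf 1_{\{\tau>0\}}$, and $k$ is real. By Plancherel's theorem,
\[
\mathsf A'-\mathsf B'=\frac1{2\pi N}\int\E|\widehat k(\tau)|^2\big(a(\tau)-b(\tau)\big)\dd\tau,
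\]
where
\[
a(\tau)=\pi|\tau|\big(e^{-2|\tau|/N}-e^{-2|\tau|}\big),\qquad
b(\tau)=\int_{1/N}^1\frac{4\sin^2(\tau\ell/2)}{\ell^2}\dd\ell .
\]
For $|\tau|\le N$ both functions equal $\pi|\tau|+\OO(1+\tau^2/N)$, and for $|\tau|>N$ both are $\OO(N)$. Hence
\[
|a(\tau)-b(\tau)|\lesssim1+\min\{\tau^2/N,N\}\lesssim1+N^2\int_0^{1/N}\sin^2(\tau\ell/2)\dd\ell .
\]
Using Plancherel's theorem once more,
\[
|\mathsf A'-\mathsf B'|\lesssim\frac1N\int\E|k|^2\dd E+\sup_{\ell\le1/N}\int\E|\delta_\ell k|^2\dd E\lesssim1 .
\]
In the last step we used the above bound on $\delta_\ell k-f\delta_\ell h$, and that $\|\delta_\ell h(E)\|_2\le\|\NN(E,1/N)\|_2\lesssim1$ for $\ell\le1/N$. Together with \eqref{eq:comm} and $\mathsf A\lesssim\Lambda$, this gives $|\mathsf A-\mathsf B|\lesssim\Lambda^{1/2}$. \qed

\end{document}
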